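# Explicit two-weight criteria for positive and maximal operators on filtered measure spaces for all $0<q<p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $1<p<\infty$ and $0<q<p$. We characterize the two-weight $L^p\to L^q$ inequality for the positive operators of Tanaka and Terasawa by the integrability of one potential, computed directly from the data. No regularity is assumed of the filtration, the weights or the coefficients. For $q<1$ the result is new even for dyadic cubes, where it answers the case $p>1$ of a problem of Hänninen and Verbitsky. We answer their second problem in the negative. We also prove that their sufficient condition for maximal operators is necessary.

## 1. Introduction

### 1.1 Setting

Let $(\Omega,\mathcal F,\mu)$ carry a filtration $(\mathcal F_i)_{i\in\mathbb Z}$, with $\mu$ being $\sigma$-finite on each $\mathcal F_i$. Write $E_i$ for the conditional expectation, extended to $[0,\infty]$-valued functions. Let
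$$d\sigma=v\,d\mu,\qquad d\omega=w\,d\mu,$$
where $v,w\ge0$ and $E_iv,E_iw<\infty$ almost everywhere. For $f,g\ge0$ put
$$\langle f\rangle_i=\frac{E_i(fv)}{E_iv},\qquad [g]_i=\frac{E_i(gw)}{E_iv},$$
both being $0$ on $\{E_iv=0\}$. We use the convention $0\cdot\infty=0$.

Let $\lambda_i\ge0$ be finite, $\mathcal F_i$-measurable, and zero on $\{E_iv=0\}$. Define
$$Tf=\sum_i\lambda_i\langle |f|\rangle_i,\qquad Mf=\sup_i\lambda_i\langle |f|\rangle_i,\qquad \rho_i=\sum_{j\ge i}\lambda_j,\qquad \rho_i^*=\sup_{j\ge i}\lambda_j .$$
Operator norms are taken from $L^p(\sigma)$ to $L^q(\omega)$ and may be infinite. For $q<p$ we set $1/r=1/q-1/p$. Implicit constants depend only on the exponents unless stated otherwise.

The operator of [TT1] is the case $v=1$. Its two-weight version $\sum_i\alpha_iE_i(fv)$ corresponds to $\lambda_i=\alpha_iE_iv$.

The *dyadic case*, with arbitrary locally finite measures $\sigma,\omega$ on $\mathbb R^d$, is obtained from the dyadic filtration and $\mu=\sigma+\omega$. There
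$$Tf=\sum_Q\frac{\lambda_Q1_Q}{\sigma(Q)}\int_Q|f|\,d\sigma,\qquad \rho_Q=\sum_{R\subseteq Q}\lambda_R1_R,\qquad [g]_Q=\frac1{\sigma(Q)}\int_Qg\,d\omega .$$

### 1.2 The best previous results

**Filtered spaces.** Tanaka and Terasawa [TT1] assume $v=1$ and $\rho_i\approx E_i\rho_i$. They give a testing criterion for $1<p\le q$. For $q<p$ they prove that a Wolff potential condition is sufficient, and that it is necessary if $q>1$. After [TT2] and [CZZJ], Gonçalves and Lorist [GL, Theorem E] removed the extra assumptions for $1<p,q<\infty$. Their criterion consists of two sequential testing conditions, which are suprema over sparse sequences of stopping times. Its dyadic predecessors are [LSU], [Ta] and [HHL]. These general results do not cover $q<1$.

**Dyadic operators with $q<1$.** Cascante, Ortega and Verbitsky [COV] proved the Wolff criterion when each $\rho_Q$ is comparable to a constant on $Q$. For general coefficients, Hänninen and Verbitsky [HV1] characterized boundedness by the existence of an auxiliary family of coefficients. They also introduced the potentials
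$$\mathcal H_\gamma=\sum_Q\lambda_Q\Big(\frac{\omega(Q)}{\sigma(Q)}\Lambda_{\gamma,Q}\Big)^{p'-1}1_Q,\qquad \Lambda_{\gamma,Q}=\Big(\frac1{\omega(Q)}\int_Q\rho_Q^\gamma\,d\omega\Big)^{1/\gamma}.$$
They showed that $\int\mathcal H_\gamma^{r/p'}d\omega<\infty$ is sufficient but not necessary for $\gamma\ge1$, and necessary but not sufficient for $0<\gamma<q$. They posed two problems.

1. For $0<q<1\le p$, can boundedness be characterized by explicit integral conditions?
2. For $0<q<1<p$, is $\int\mathcal H_\gamma^{r/p'}d\omega<\infty$ sufficient for some $\gamma\in[q,1)$?

**Dyadic maximal operators with $q<p$.** The known general criteria quantify over all subfamilies of cubes or all linearizations [V, HHL]. In [HV2, Proposition 2.1] there are an explicit sufficient condition and an explicit necessary condition. They are separated by a loss of $\varepsilon$ in a local integrability exponent.

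### 1.3 New results

Let $\mathbb D=\{2^k:k\in\mathbb Z\}$, with $\sup\emptyset=0$. For $t\in\mathbb D$ define
$$a_i(t)=\sup\Big\{a\in\mathbb D:\ \big[(t+a\rho_i)^q-t^q\big]_i>a^p\Big\},\qquad \Phi_t=\sum_i\lambda_i\,a_i(t),$$
and put
$$U=\sup\{t\in\mathbb D:\ \Phi_t>t\}.$$
In the dyadic case, $a_Q(t)$ is the supremum of the $a\in\mathbb D$ with
$$\int_Q\big((t+a\rho_Q)^q-t^q\big)\,d\omega>a^p\sigma(Q).$$
Thus it is a Luxemburg-type average of $\rho_Q$ over the single cube $Q$. The definition of $U$ involves no test functions, stopping times or auxiliary families.

**Theorem A.** *If $1<p<\infty$ and $0<q<p$, then*
$$\|T\|^r\approx\int U^q\,d\omega\approx\sum_{t\in\mathbb D}t^q\,\omega(\{\Phi_t>t\}).$$

**Theorem B.** *If $1<p<\infty$ and $0<q<p$, then*
$$\|M\|^r\approx\int U_\infty^q\,d\omega,\qquad\text{where}\quad U_\infty=\sup_i\lambda_i\big[(\rho_i^*)^q\big]_i^{1/(p-q)}.$$

Theorem A answers Problem 1 for $p>1$. In the dyadic case the integral in Theorem B is exactly the one in the sufficient condition of [HV2], so Theorem B closes the gap left there. The next result answers Problem 2.

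**Theorem C.** *Let $0<q<1<p<\infty$ and let $\omega$ be Lebesgue measure on $\mathbb R$. There are a locally finite measure $\sigma$ and dyadic coefficients such that $\int\mathcal H_\gamma^{r/p'}d\omega<\infty$ for every $\gamma\in(0,1)$, but $\|T\|=\infty$.*

Theorem A also yields criteria in terms of power averages. For $0<\gamma<p$ set
$$\mathcal W_\gamma=\sum_i\lambda_i[\rho_i^\gamma]_i^{1/(p-\gamma)},\qquad P_\gamma=\mathcal W_\gamma^{(p-\gamma)/(p-q)} .$$
Here $\mathcal W_1$ is the usual Wolff potential, and $P_1^q=\mathcal W_1^{r/p'}$.

**Corollary D.** *Let $1<p<\infty$.*

(a) *If $1\le q<p$, then $\|T\|^r\approx\int(P_1^q+P_q^q)\,d\omega$.*

(b) *If $0<q\le\gamma\le1$, then $\|T\|^r\lesssim\int P_\gamma^q\,d\omega$.*

(c) *Let $0<q\le1$. Suppose $\bar\rho_i\le\rho_i\le A\bar\rho_i$ for some finite $\mathcal F_i$-measurable functions $\bar\rho_i$. Then $\|T\|^r\approx_A\int\mathcal W_1^{r/p'}d\omega$.*

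Part (b) shows that local exponents $\gamma\in[q,1)$ do suffice once the homogeneity of the potential is changed. Part (c) supplies the implication missing from [TT1, Theorem 1.2]. Section 8 treats all $\ell^s$-valued versions of $T$.

The endpoint $L^1(\sigma)\to L^q(\omega)$ of Problem 1 is not settled here.

**Sources of ideas.** The passage to adapted sequences is as in [HV1, HV2]. The grouping by levels follows Sawyer [S]. For $q<1$ one has $(1+u)^q-1\approx\min(u,u^q)$, the function that governs sums of independent nonnegative random variables [JS]. The construction in Section 4 is inspired by greedy maximization under diminishing returns [FNW]. Apart from basic measure theory, the proofs of Theorems A–C use only Doob's inequality.

## 2. Preliminaries

Pointwise statements hold almost everywhere. If $g\le g'$ on a set of $\mathcal F_i$, then $[g]_i\le[g']_i$ on that set. In particular, since $\mathbb D$ is countable, we may substitute $\mathcal F_i$-measurable $\mathbb D$-valued functions for $a$ and $t$ in the inequality defining $a_i(t)$.

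For $j\ge i$ we have $\{E_iv=0\}\subseteq\{E_jv=0\}$. Hence $\rho_i$ and $\rho_i^*$ vanish on $\{E_iv=0\}$. If $g\ge0$ vanishes on that set and $h\ge0$ is $\mathcal F_i$-measurable, then
$$\int h\,[g]_i\,d\sigma=\int hg\,d\omega. \tag{1}$$

Write $\Delta(t,u)=(t+u)^q-t^q$. For $t,u\ge0$ with $0<t+u<\infty$,
$$\min(1,q)\,u(t+u)^{q-1}\le\Delta(t,u)\le\max(1,q)\,u(t+u)^{q-1}. \tag{2}$$
This holds because $(1-x^q)/(1-x)$ lies between $1$ and $q$ for $0\le x<1$.

### 2.1 Reduction to sequences

For $0<s\le\infty$, let $K_s$ be the least constant in
$$\big\|\,\|(\lambda_if_i)_i\|_{\ell^s}\big\|_{L^q(\omega)}\le K_s\|f^*\|_{L^p(\sigma)},\qquad f^*=\sup_if_i,$$
over all nonnegative adapted sequences $(f_i)$. If $p>1$, then
$$K_1\le\|T\|\le p'K_1,\qquad K_\infty\le\|M\|\le p'K_\infty. \tag{3}$$
The left inequalities follow from $\lambda_if_i\le\lambda_i\langle f^*\rangle_i$. The right ones follow from Doob's inequality for $\sigma$.

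Summing a geometric series gives $\sum_tt^q1_{\{\Phi_t>t\}}\approx U^q$. Theorems A and B therefore follow from the next statement, which also allows $p\le1$.

**Theorem E.** *For all $0<q<p<\infty$,*
$$K_1^r\approx\int U^q\,d\omega,\qquad K_\infty^r\approx\int U_\infty^q\,d\omega .$$

### 2.2 Preparation for the upper bounds on $K_s$

By monotone convergence it suffices to consider bounded sequences with finitely many nonzero terms, which we index by $1,\dots,N$. For $1\le i\le N$, replace $f_i$ by the least element of $\mathbb D\cup\{0\}$ that is at least $\max_{j\le i}f_j$. This at most doubles $f^*$. So we may assume that $f_1\le\dots\le f_N$ are bounded and take values in $\mathbb D\cup\{0\}$. We call such a sequence *regular*.

Given a regular sequence, sets $B_i\in\mathcal F_i$ and $a\in\mathbb D$, put
$$B_{i,a}=(B_i\cap\{f_i=a\})\setminus\bigcup_{j<i}(B_j\cap\{f_j=a\})\in\mathcal F_i .$$
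For fixed $a$ these are disjoint subsets of $\{f^*\ge a\}$. Hence
$$\sum_{i,a}a^p\sigma(B_{i,a})\le\sum_aa^p\sigma(\{f^*\ge a\})\lesssim\int(f^*)^p\,d\sigma. \tag{4}$$

Let $J<\infty$. To prove $K_s^r\lesssim J$, it suffices to show that every regular sequence satisfies
$$\int\|(\lambda_if_i)_i\|_{\ell^s}^q\,d\omega\lesssim J+\int(f^*)^p\,d\sigma. \tag{5}$$
Indeed, (5) then holds for all sequences. Apply it to $(cf_i)$, divide by $c^q$ and minimize over $c>0$. The resulting bound is a constant times $J^{q/r}\|f^*\|_{L^p(\sigma)}^q$.

### 2.3 Preparation for the lower bounds on $K_s$

Choose $\Omega_n\uparrow\Omega$ with $\mu(\Omega_n)<\infty$. Replace the data by
$$\lambda_i^{(n)}=\min(\lambda_i,n)\,1_{\{E_iv\ge1/n\}}\,1_{\{|i|\le n\}},\qquad w^{(n)}=\min(w,n)1_{\Omega_n}.$$
This does not increase $K_s$.

As $n\to\infty$ these data increase to the original ones. The inequalities defining $a_i(t)$ and $U$ are strict. So, by conditional monotone convergence, the truncated versions of $a_i(t)$, $\Phi_t$, $U$ and $U_\infty$ increase to the original ones.

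After shifting indices, we may therefore assume the following when proving the lower bounds.

**(R)** The $\lambda_i$ are bounded and vanish unless $1\le i\le N$. Also $\omega(\Omega)<\infty$, and $[1]_i$ is bounded on $\{\lambda_i>0\}$.

### 2.4 Comparison with power potentials

**Lemma 1.**

(a) *If $1\le q<p$, then $U\approx P_1+P_q$.*

(b) *If $0<q\le\gamma\le1<p$, then $U\le P_\gamma$.*

*Proof.* (a) By (2), $\Delta(t,u)\approx t^{q-1}u+u^q$. With $\theta=(q-1)/(p-1)\in[0,1)$, this gives
$$a_i(t)\approx t^\theta[\rho_i]_i^{1/(p-1)}+[\rho_i^q]_i^{1/(p-q)}.$$
Hence $\Phi_t/t\approx(P_1/t)^{1-\theta}+P_q/t$, and the claim follows.

(b) Here $\Delta(t,u)\le\min(t^{q-1}u,u^q)\le t^{q-\gamma}u^\gamma$. Thus
$$a_i(t)\le\big(t^{q-\gamma}[\rho_i^\gamma]_i\big)^{1/(p-\gamma)},\qquad \Phi_t\le t^{(q-\gamma)/(p-\gamma)}\mathcal W_\gamma .$$
So $\Phi_t>t$ forces $t<P_\gamma$. ∎

## 3. Sufficiency: $K_1^r\lesssim\int U^q\,d\omega$

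Let $(f_i)_{i=1}^N$ be regular. Put
$$X_0=0,\qquad X_i=\sum_{j=1}^i\lambda_jf_j,\qquad X=X_N<\infty.$$
Where $X_i>0$, let $t_i\in\mathbb D$ satisfy $X_i\le t_i<2X_i$. This function is $\mathcal F_i$-measurable.

Let $L\ge1$ be a power of two, to be chosen depending only on $q$. Set
$$B_i=\{X_i>0,\ Lf_i>a_i(t_i)\}\in\mathcal F_i .$$
At a given point, call $i$ *bad* if the point lies in $B_i$, and *good* otherwise. We split the sum $X^q=\sum_i(X_i^q-X_{i-1}^q)$ accordingly.

**Good indices.** The indices with $X_i\le U$ form an initial interval, so together they contribute at most $U^q$.

Let $i$ be good with $X_i>U$. Then $t_i>U$, so $\Phi_{t_i}\le t_i$. Also, by (2),
$$X_i^q-X_{i-1}^q\le C_q\,t_i^{q-1}\lambda_if_i\le\frac{C_q}L\,t_i^{q-1}\lambda_ia_i(t_i).$$
Those such indices for which $t_i$ equals a given $t$ therefore contribute at most
$$C_qL^{-1}t^{q-1}\Phi_t\le C_qL^{-1}t^q.$$
Only values $t<2X$ occur. Summing over them and choosing $L$ large, we get
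$$\sum_{i\text{ good}}(X_i^q-X_{i-1}^q)\le U^q+\tfrac12X^q. \tag{6}$$

**Bad indices.** At a point of $B_{i,a}$, the index $i$ is the first bad index at which $f$ equals $a$. Let $k$ be the last index with $f_k=a$. By monotonicity $X_k\le X_{i-1}+a\rho_i$. Hence
$$\sum_{j\text{ bad},\ f_j=a}(X_j^q-X_{j-1}^q)\le X_k^q-X_{i-1}^q\le\Delta(X_{i-1},a\rho_i).$$

Since $X_{i-1}\le t_i\le2X_i\le2(X_{i-1}+a\rho_i)$, we have
$$X_{i-1}+a\rho_i\le t_i+a\rho_i\le3(X_{i-1}+a\rho_i).$$
So (2) gives
$$\Delta(X_{i-1},a\rho_i)\lesssim\Delta(t_i,a\rho_i)\le\Delta(t_i,La\rho_i).$$
This holds trivially if $\rho_i=\infty$.

On $B_{i,a}$ the number $La\in\mathbb D$ exceeds $a_i(t_i)$. By the definition of $a_i$, it follows that $[\Delta(t_i,La\rho_i)]_i\le(La)^p$ there. Now (1) and (4) give
$$\int\sum_{j\text{ bad}}(X_j^q-X_{j-1}^q)\,d\omega\lesssim\sum_{i,a}(La)^p\sigma(B_{i,a})\lesssim\int(f^*)^p\,d\sigma. \tag{7}$$

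Absorb the term $\frac12X^q$ of (6) pointwise, integrate, and use (7). This gives (5) with $s=1$ and $J=\int U^qd\omega$. ∎

## 4. Necessity: $\int U^q\,d\omega\lesssim K_1^r$

Assume (R) and $K_1<\infty$. We construct one adapted sequence whose image dominates $U$.

**Step 1: the construction.** Put $f_0=X_0=0$. For $i=1,\dots,N$ define successively
$$g_i=1_{\{\lambda_i>0\}}\sup\big\{a\in\mathbb D:\ [\Delta(X_{i-1},a\rho_i)]_i>a^p\big\},$$
$$f_i=\max(f_{i-1},g_i),\qquad X_i=X_{i-1}+\lambda_if_i .$$
These functions are $\mathcal F_i$-measurable.

They are also bounded, by induction. Indeed, if $X_{i-1}$ is bounded, then (R) gives $[\Delta(X_{i-1},a\rho_i)]_i\le C(1+a)^q$ on $\{\lambda_i>0\}$, with $C$ depending on the data. Since $q<p$, this bounds $g_i$. In particular, the supremum is attained wherever $g_i>0$.

Put $X=X_N$ and $I=\int X^qd\omega$. Then $I<\infty$.

**Step 2: $I\lesssim K_1^r$.** Let $R_i=\{f_i>f_{i-1}\}\in\mathcal F_i$. On $R_i$ we have $f_i=g_i>0$, so $f_i^p\le[\Delta(X_{i-1},f_i\rho_i)]_i$. By (1),
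$$\int f_N^p\,d\sigma\le\sum_i\int_{R_i}f_i^p\,d\sigma\le\int\sum_i1_{R_i}\Delta(X_{i-1},f_i\rho_i)\,d\omega. \tag{8}$$

We bound the last integrand by a telescoping sum. Put $Y_0=0$ and $Y_i=X_{i-1}+f_i\rho_i$. Since $\rho_{i-1}=\lambda_{i-1}+\rho_i$,
$$Y_i-Y_{i-1}=(f_i-f_{i-1})\rho_i\ge0,\qquad Y_N=X.$$
The $f_i$ take values in $\mathbb D\cup\{0\}$, so $f_i\le2(f_i-f_{i-1})$ on $R_i$. Using (2) twice, we obtain on $R_i$
$$\Delta(X_{i-1},f_i\rho_i)\lesssim f_i\rho_iY_i^{q-1}\le2(Y_i-Y_{i-1})Y_i^{q-1}\lesssim Y_i^q-Y_{i-1}^q .$$
Thus (8) yields $\int f_N^p\,d\sigma\lesssim I$. By the definition of $K_1$,
$$I\le K_1^q\Big(\int f_N^p\,d\sigma\Big)^{q/p}\lesssim K_1^qI^{q/p}.$$
Since $I$ is finite, $I\lesssim K_1^r$.

**Step 3: $U\le X$ when $q\le1$.** In this case $\Delta(t,u)$ is nonincreasing in $t$. Fix $t\in\mathbb D$. On the $\mathcal F_i$-measurable set $\{\lambda_i>0,\ X_{i-1}\le t\}$ we then have $a_i(t)\le g_i\le f_i$. Hence, on $\{X\le t\}$,
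$$\Phi_t\le\sum_i\lambda_if_i=X\le t.$$
So $\Phi_t>t$ implies $t<X$, which gives $U\le X$.

**Step 4: $U\lesssim X$ when $q>1$.** Let $\theta=(q-1)/(p-1)\in(0,1)$, and work on $\{\lambda_i>0\}$. For $a\in\mathbb D$, on the set where $a>f_i$ we have
$$[\Delta(X_{i-1},a\rho_i)]_i\le a^p,\qquad X_{i-1}+a\rho_i\ge\max(X_i,a\rho_i).$$
By (2), it follows that on this set
$$X_i^{q-1}[\rho_i]_i\le a^{p-1},\qquad[\rho_i^q]_i\le a^{p-q}.$$

Where $f_i=0$, let $a\to0$. This gives $[\rho_i^q]_i=0$, and hence also $[\rho_i]_i=0$. Where $f_i>0$ we have $X_i>0$, and the choice $a=2f_i$ gives
$$[\rho_i]_i^{1/(p-1)}\le2f_iX_i^{-\theta},\qquad[\rho_i^q]_i^{1/(p-q)}\le2f_i .$$
Multiply by $\lambda_i$ and sum. We get $P_q=\mathcal W_q\le2X$ and
$$\mathcal W_1\le2\sum_{i:\,X_i>0}(X_i-X_{i-1})X_i^{-\theta}\le\frac2{1-\theta}X^{1-\theta}.$$
Thus $P_1=\mathcal W_1^{1/(1-\theta)}\lesssim X$. Lemma 1(a) now gives $U\lesssim X$.

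In both cases $\int U^qd\omega\lesssim I\lesssim K_1^r$. This proves the first half of Theorem E, and hence Theorem A. ∎

## 5. The maximal operator

Write $d_i=[(\rho_i^*)^q]_i^{1/(p-q)}$, so that $U_\infty=\sup_i\lambda_id_i$.

**Sufficiency.** In the dyadic case this direction is due to [HV2]. Let $(f_i)$ be regular and put $B_i=\{f_i>d_i\}$.

Outside $B_j$ we have $\lambda_jf_j\le U_\infty$. A point of $B_j\cap\{f_j=a\}$ lies in $B_{i,a}$ for some $i\le j$, and there $\lambda_jf_j\le a\rho_i^*$. Hence
$$\sup_j(\lambda_jf_j)^q\le U_\infty^q+\sum_{i,a}1_{B_{i,a}}(a\rho_i^*)^q .$$
By (1),
$$\int_{B_{i,a}}(a\rho_i^*)^q\,d\omega=\int_{B_{i,a}}a^qd_i^{p-q}\,d\sigma\le a^p\sigma(B_{i,a}).$$
Now (4) gives (5) with $s=\infty$ and $J=\int U_\infty^qd\omega$.

**Necessity.** Assume (R) and $K_\infty<\infty$. Put $f_0=X_0=0$, and define successively
$$R_i=\{\lambda_id_i>2\max(X_{i-1},\lambda_if_{i-1})\},$$
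$$f_i=\begin{cases}d_i&\text{on }R_i,\\ f_{i-1}&\text{elsewhere,}\end{cases}\qquad X_i=\max(X_{i-1},\lambda_if_i).$$
Both sequences are adapted and nondecreasing, and they are bounded by (R). Put $X=X_N=\max_i\lambda_if_i$. Both on and off $R_i$ we have $\lambda_id_i\le2X_i$. Hence $U_\infty\le2X$.

We claim that
$$\sum_i1_{R_i}(f_i\rho_i^*)^q\le(1-2^{-q})^{-1}X^q. \tag{9}$$
Fix a point. Let $i_1<\dots<i_n$ be the indices $i$ for which it lies in $R_i$, and put $i_{n+1}=N+1$. Define
$$c_k=f_{i_k},\qquad z_k=c_k\max_{i_k\le j<i_{k+1}}\lambda_j\le X_{i_{k+1}-1}.$$
For $k<n$, the definition of $R_{i_{k+1}}$ gives
$$c_{k+1}>2c_k,\qquad z_{k+1}\ge\lambda_{i_{k+1}}c_{k+1}>2X_{i_{k+1}-1}\ge2z_k .$$
Therefore $z_l\le2^{l-n}X$, and
$$c_k\rho^*_{i_k}=\max_{k\le l\le n}\frac{c_k}{c_l}z_l\le\max_{k\le l\le n}2^{k-l}2^{l-n}X=2^{k-n}X.$$
Summing the $q$-th powers proves (9).

Let $I=\int X^qd\omega<\infty$. On $R_i$ we have $f_i^p=f_i^q[(\rho_i^*)^q]_i$. By (1) and (9),
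$$\int f_N^p\,d\sigma\le\sum_i\int_{R_i}f_i^p\,d\sigma=\sum_i\int_{R_i}(f_i\rho_i^*)^q\,d\omega\lesssim I .$$
Hence $I\lesssim K_\infty^qI^{q/p}$, and so $\int U_\infty^qd\omega\le2^qI\lesssim K_\infty^r$. This completes the proofs of Theorems E and B. ∎

## 6. Proof of Corollary D

Parts (a) and (b) follow from Theorem A and Lemma 1. The upper bound for $\|T\|$ in (c) is (b) with $\gamma=1$. It remains to prove the lower bound in (c).

For any nonnegative adapted sequence,
$$\sup_i\bar\rho_if_i\le\sum_j\lambda_j\sup_{i\le j}f_i.$$
So the constant $K_\infty$ for the coefficients $(\bar\rho_i)$ is at most the constant $K_1$ for $(\lambda_i)$. Since $\sup_{j\ge i}\bar\rho_j\ge\bar\rho_i$, Theorem E gives
$$\int H^q\,d\omega\lesssim\|T\|^r,\qquad\text{where}\quad H=\sup_i\big(\bar\rho_i^{\,p}[1]_i\big)^{1/(p-q)}. \tag{10}$$

Put $m_i=(\bar\rho_i[1]_i)^{1/(p-1)}$ and $\theta=(q-1)/(p-1)\le0$. Fix $t\in\mathbb D$. The $\mathcal F_i$-measurable set $\{\bar\rho_im_i\le t^{1-\theta}\}$ contains $\{H\le t\}$.

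On the former set, $a\le t^\theta m_i$ implies $a\bar\rho_i\le t$. For such $a$, (2) gives
$$[\Delta(t,a\rho_i)]_i\ge\Delta(t,a\bar\rho_i)[1]_i\ge q(2t)^{q-1}a\,m_i^{p-1}.$$
The right side exceeds $a^p$ if $a<ct^\theta m_i$, where $c=(q2^{q-1})^{1/(p-1)}\le1$. Thus $a_i(t)\ge\frac c2t^\theta m_i$ on $\{H\le t\}$.

Wherever $t>\max(U,H)$, we conclude that
$$t\ge\Phi_t\ge\frac c2\,t^\theta\sum_i\lambda_im_i\ge\frac c2A^{-1/(p-1)}t^\theta\,\mathcal W_1 .$$
Taking the infimum over such $t$ gives $P_1\lesssim_A\max(U,H)$. Theorem A and (10) finish the proof. ∎

## 7. Proof of Theorem C

The example uses sums of independent St. Petersburg variables. Their means are large, while their moments of order $\gamma<1$ stay bounded.

**A finite block.** Fix an integer $m\ge1$, and put
$$N=2^{m+4},\qquad b=m+6,\qquad\delta=2^{-m-1}.$$
For a half-open dyadic interval $F$, let $x_F$ be its left endpoint. Let $F_k$ be its leftmost dyadic subinterval of length $2^{-k}|F|$.

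Let $\mathcal G_0=\{[0,1)\}$. Let $\mathcal G_{n+1}$ consist of the dyadic intervals of length $2^{-b(n+1)}$ that lie in $F\setminus F_b$ for some $F\in\mathcal G_n$. For $0\le n<N$, $F\in\mathcal G_n$ and $0\le k<m$, set
$$\lambda_{F_k}=\delta^n2^k,\qquad\sigma(\{x_F\})=\delta^{np}|F|.$$
All other coefficients vanish, and $\sigma$ has no other mass. An interval of $\mathcal G_n$ contains no atom from an earlier generation. In particular, the points $x_F$ are distinct.

Put
$$g_F=\sum_{k=0}^{m-1}2^k1_{F_k},\qquad S=\sum_{n<N}\sum_{F\in\mathcal G_n}g_F .$$
Then $g_F\le2^m$, and $g_F$ has mean $m$ on $F$. Hence $\int S\,dx\le Nm$.

**The norm is large.** Let $G_n$ be the sum of $g_F$ over *all* dyadic $F\subseteq[0,1)$ of length $2^{-bn}$. The functions $G_n$ depend on disjoint blocks of binary digits, so they are independent on $[0,1)$. Each has mean $m$ and variance at most $2^mm$. By Chebyshev's inequality,
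$$\Big|\Big\{x\in[0,1):\sum_{n<N}G_n(x)<\frac{Nm}2\Big\}\Big|\le\frac{2^{m+2}}{Nm}\le\frac14 .$$
Moreover, $S=\sum_{n<N}G_n$ on $\bigcup\mathcal G_{N-1}$, a set of measure at least $1-N2^{-b}=3/4$. So $S\ge Nm/2$ on a set of measure at least $1/2$.

Define $f(x_F)=\delta^{-n}$ for $F\in\mathcal G_n$. Then $\|f\|_{L^p(\sigma)}^p\le N$. On each $F\in\mathcal G_n$ we have $f\ge\delta^{-n}$ $\sigma$-almost everywhere, so $Tf\ge S$. Therefore
$$\|T\|\gtrsim N^{1/p'}m. \tag{11}$$

**The potentials are small.** Let $0<\gamma<1$ and $F\in\mathcal G_n$. Later generations contribute at most $2^m\sum_{l\ge1}\delta^{n+l}\le\delta^n$ to $\rho_{F_k}$. Hence
$$\rho_{F_k}\le\delta^n\Big(1+\sum_{j=k}^{m-1}2^j1_{F_j}\Big).$$
By the subadditivity of $u\mapsto u^\gamma$,
$$\Lambda_{\gamma,F_k}^\gamma\le\delta^{n\gamma}\Big(1+\sum_{j\ge k}2^{j\gamma}2^{k-j}\Big)\lesssim_\gamma(\delta^n2^k)^\gamma .$$
Also $|F_k|/\sigma(F_k)\le2^{-k}\delta^{-np}$. It follows that
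$$\Big(\frac{|F_k|}{\sigma(F_k)}\Lambda_{\gamma,F_k}\Big)^{p'-1}\lesssim_\gamma\delta^{-n},$$
and so $\mathcal H_\gamma\lesssim_\gamma S$. Since $q<1$, we have $r/p'=q(p-1)/(p-q)<1$. Jensen's inequality gives
$$\int\mathcal H_\gamma^{r/p'}dx\lesssim_\gamma(Nm)^{r/p'}. \tag{12}$$

**Gluing the blocks.** Multiplying all coefficients by $c$ multiplies $\|T\|$ by $c$ and $\int\mathcal H_\gamma^{r/p'}dx$ by $c^r$. With $c=N^{-1/p'}m^{-1+1/(2p)}$, the bounds (11) and (12) become
$$\|T\|\gtrsim m^{1/(2p)},\qquad\int\mathcal H_\gamma^{r/p'}dx\lesssim_\gamma m^{-r/(2p)}.$$
For each $j\ge1$, place a translate of the block with $m=2^j$ on $[j,j+1)$. The resulting measure $\sigma$ is locally finite, and the blocks do not interact. The operator is unbounded. On the other hand, for every $\gamma\in(0,1)$,
$$\int\mathcal H_\gamma^{r/p'}dx\lesssim_\gamma\sum_{j\ge1}2^{-jr/(2p)}<\infty .\qquad∎$$

## 8. Two further consequences

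**Vector-valued operators.** For $0<s<\infty$ let
$$T_sf=\Big(\sum_i(\lambda_i\langle|f|\rangle_i)^s\Big)^{1/s}.$$
The proof of (3) gives $\|T_s\|\approx K_s$ for $p>1$. The substitution $f_i\mapsto f_i^s$ shows that $K_s^s$ is the constant $K_1$ for the coefficients $\lambda_i^s$ and the exponents $p/s$ and $q/s$. Let $U^{(s)}$ be the potential $U$ formed from these data. Theorem E holds for all positive exponents with $q<p$, so
$$\|T_s\|^r\approx\int(U^{(s)})^{q/s}\,d\omega\qquad(1<p<\infty,\ 0<q<p,\ 0<s<\infty).$$

**Riesz potentials and fractional maximal functions.** Let $0<\alpha<d$. By the standard one-third trick, there are finitely many dyadic grids in $\mathbb R^d$ such that every cube lies in a cube of comparable size from one of them. Consequently, for $f\ge0$, the functions $I_\alpha(f\sigma)$ and $M_\alpha(f\sigma)$ are pointwise comparable to the sums over these grids of $Tf$ and $Mf$, respectively, with $\lambda_Q=\sigma(Q)|Q|^{\alpha/d-1}$. Applying Theorems A and B in each grid gives explicit criteria for both operators, for arbitrary locally finite $\sigma,\omega$, all $1<p<\infty$ and all $0<q<p$.
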